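\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{propositionA}[theoremA]{Proposition}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definitionI}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\lsl}{\mathfrak{sl}}
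\newcommand{\lgl}{\mathfrak{gl}}
\newcommand{\lso}{\mathfrak{so}}
\newcommand{\lsp}{\mathfrak{sp}}
\newcommand{\lspin}{\mathfrak{spin}}
\newcommand{\rto}{\dashrightarrow}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Autz}{Aut^{\circ}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}

\title[Connected algebraic groups acting fibrewise]{Connected algebraic groups acting fibrewise on Mori fibre spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a connected algebraic group of birational transformations \emph{vertical} if it acts trivially on the base of each of its equivariant Mori fibre space models. These are the groups at which induction on the dimension stops. For rationally connected varieties of any dimension, we classify up to conjugacy the maximal connected algebraic subgroups that are vertical and have no dense orbit. They are semisimple, and each is given by a primitive subgroup and a non-uniruled Galois cover.

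We deduce the list, in every dimension, of the maximal connected algebraic subgroups that act on a Mori fibre space over $\p^1$ and on none with a larger base. We also obtain many new families of maximal connected algebraic subgroups of the Cremona groups.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

All varieties and groups below are complex. The maximal connected algebraic subgroups of $\Bir(\p^n)$ were listed by Enriques \cite{Enr} for $n=2$ and, after work of Enriques and Fano, by Umemura \cite{Ume} for $n=3$. Demazure \cite{Dem} treated those containing a torus of dimension $n$. Blanc, Fanelli and Terpereau \cite{BFT} returned to the case $n=3$ with the minimal model program. Their starting point is valid for every rationally connected variety $X$: a connected algebraic subgroup $G\subseteq\Bir(X)$ acts regularly on some Mori fibre space $Y\to S$ birational to $X$, and thereby on $S$. We call $Y\to S$ a \emph{Mori model} of $G$. From now on, \emph{maximal} means maximal among the connected algebraic subgroups of $\Bir(X)$.

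In higher dimension the results in the literature are partial. Blanc and Floris \cite{BF} began the study of the groups having a Mori model over $\p^1$. In dimension $4$, when the general fibre is smooth of Picard rank at least $2$, they reduce to fibrations with fibre $\p^1$, $\p^3$ or a quadric, except for two fibres acted on by $\PGL_2$. Floris and Zikas \cite{FZ} used the Sarkisov program to show that $\SO_n$, acting on suitable quadric fibrations over $\p^1$, is maximal in $\Bir(\p^n)$. This extends the only continuous family in Umemura's list. Fanelli, Floris and Zimmermann \cite{FFZ} for $n\ge5$, and Koll\'ar \cite{Kol24} for $n=4$, found connected algebraic subgroups of $\Bir(\p^n)$ lying in no maximal one. The main obstacle to extending the methods of \cite{BFT,BF} is that they need a list of the possible Fano fibres.

The aim of this text is to solve, in all dimensions and without such a list, the part of the problem that cannot be reduced to a smaller dimension. We say that $G$ is \emph{vertical} if it acts trivially on the base of each of its Mori models. A group that is not vertical has a non-trivial image in $\Bir(S)$, for some rationally connected $S$ of smaller dimension. Repeating this step, one sees that every non-trivial group has a non-trivial vertical quotient.

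A closed subgroup $M\subsetneq G$ is \emph{primitive} if $\dim L=\dim M$ for every closed subgroup $L$ with $M\subseteq L\subsetneq G$. If $G$ has a dense orbit $G/M$, then $G$ is vertical exactly when $M$ is primitive (by Lemma~\ref{Lem:MMP}). The study of these actions goes back to Lie and Dynkin; see \cite{Gol,AFG} for the classification of primitive subgroups of positive dimension. The vertical groups with no dense orbit turn out to be described by the following data.

\begin{definitionI}
A triple $(G,M,Z)$ is \emph{admissible} if
\begin{enumerate}
\item $G$ is a connected semisimple group and $M\subsetneq G$ is a primitive subgroup;
\item $Z$ is a non-uniruled variety of positive dimension on which $M$ acts, and $Z/M$ is rationally connected;
\item the kernel $H$ of this action is non-trivial, and contains no non-trivial normal subgroup of $G$.
\end{enumerate}
Two triples $(G_i,M_i,Z_i)$ are \emph{isomorphic} if there are an isomorphism $G_1\to G_2$ sending $M_1$ onto $M_2$ and a birational map $Z_1\rto Z_2$ compatible with it.
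\end{definitionI}

As $Z$ is not uniruled, the group $\Gamma=M/H$ is finite. The group $G$ acts on
\[G\times^M Z=(G/H\times Z)/\Gamma,\]
which is the form of $G/H$ over $Z/\Gamma$ twisted by the Galois cover $Z\to Z/\Gamma$. Here is the main result.

\begin{theoremA}\label{Thm:Main}
Let $X$ be a rationally connected variety, and let $G\subseteq\Bir(X)$ be a non-trivial connected algebraic subgroup with no dense orbit. The following are equivalent:
\begin{enumerate}
\item $G$ is vertical and maximal;
\item $X$ is $G$-equivariantly birational to $G\times^M Z$, for an admissible triple $(G,M,Z)$ such that $(G,H)$ is neither $(\mathrm{G}_2,\SL_3)$ nor $(\Spin_7,\mathrm{G}_2)$.
\end{enumerate}
Moreover, $G\times^M Z$ is rationally connected for every admissible triple, and two admissible triples give conjugate groups if and only if they are isomorphic.
\end{theoremA}

In the two excluded cases, $G$ is contained in $\SO_7$ or $\SO_8$ acting on a quadric fibration. We do not classify the groups that are not vertical. The next statement shows that, in the absence of a dense orbit, they always have a Mori model with a large base.

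\begin{propositionA}\label{Prop:LargeBase}
Let $X$ be a rationally connected variety of dimension $n$, and let $G\subseteq\Bir(X)$ be a non-trivial maximal group with no dense orbit. Either $G$ appears in Theorem~\ref{Thm:Main}, or $G$ has a Mori model whose base has dimension $b$ with $b^2+3b\ge n$.
\end{propositionA}

For models over $\p^1$ we can also treat the groups with a dense orbit. This identifies, in every dimension and with no assumption on the fibres, the maximal groups that remain after all reductions to a larger base, such as those of \cite{BF}, have been made.

\begin{theoremA}\label{Thm:P1}
Let $X$ be a rationally connected variety of dimension $n\ge3$. The non-trivial maximal groups $G\subseteq\Bir(X)$ that have a Mori model over $\p^1$, and none over a base of dimension at least $2$, are exactly those conjugate to one of the following:
\begin{enumerate}
\item $\Autz(P_a)$, where $a\ge2$ and $P_a\to\p^1$ is the $\p^{n-1}$-bundle that compactifies the vector bundle $\OO_{\p^1}(a)^{\oplus(n-1)}$;
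\item a group of Theorem~\ref{Thm:Main} for which $Z$ is a curve, that is, a Galois cover of $\p^1$ of positive genus.
\end{enumerate}
\end{theoremA}

The variety $G\times^M Z$ is often rational (Lemma~\ref{Lem:Rational}), so Theorem~\ref{Thm:Main} produces maximal subgroups of the Cremona groups. We single out two series.

\begin{corollaryA}\label{Cor:Cremona}
Let $k\ge1$ and $K=\C(t_1,\dots,t_k)$.
\begin{enumerate}
\item Let $f\colon V\to\C$ be a non-degenerate quadratic form in at least $3$ variables, the determinant of square or of symmetric matrices of size at least $2$, the Pfaffian of skew matrices of even size at least $4$, or the $\mathrm{E}_6$-invariant cubic form in $27$ variables. Let $r\in\C[t_1,\dots,t_k]$ be such that the hypersurface $s^{\deg f}=r(t)$ is irreducible and not uniruled. Then
\[X=\{(x,t)\in V\times\A^k\mid f(x)=r(t)\}\]
is rational, and the identity component of the stabiliser of $f$ in $\GL(V)$ is maximal in $\Bir(X)$.
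\item Let $L/K$ be a field extension of degree $m\ge2$ with no intermediate field, whose Galois closure is the function field of a non-uniruled variety. Let $\chi$ be the minimal polynomial of a generator of $L$. The action of $\PGL_m$ by conjugation on the matrices with characteristic polynomial $\chi$ defines a maximal subgroup of $\Bir(\p^{m^2-m+k})$. The groups given by $L$ and $L'$ are conjugate if and only if some $\C$-isomorphism $L\to L'$ maps $K$ onto $K$.
\end{enumerate}
\end{corollaryA}

The groups $\SO_n$ of Umemura and of Floris and Zikas are the case of (1) where $f$ is quadratic and $k=1$. The two fibres left open in \cite{BF} correspond to $G=\PGL_2$ with $M$ tetrahedral or octahedral (Remark~\ref{Rem:Dim4}).

Theorem~\ref{Thm:Main} is proved as follows. A non-trivial action of a semisimple group always admits an equivariant rational map onto a homogeneous space of positive dimension (Section~\ref{Sec:Prelim}). For $G\times^MZ$, all such maps factor through $G/M$, which gives verticality and the uniqueness of the triple (Section~\ref{Sec:Triples}). Conversely, for a vertical group the fibres of such a map cannot be uniruled, and this produces the triple (Section~\ref{Sec:Vertical}). Finally, on a smooth model of a larger group $G'$, the variety $Z$ is birational to a component of the fixed locus of $H$. The connected centraliser of $H$ in $G'$ must fix this component pointwise, which forces the general orbits of $G$ and $G'$ to have the same dimension. Onishchik's list of factorisations of simple Lie algebras then applies (Section~\ref{Sec:Larger}). Proposition~\ref{Prop:LargeBase} and Theorem~\ref{Thm:P1} are proved in Section~\ref{Sec:SmallBase}, and Corollary~\ref{Cor:Cremona} in Section~\ref{Sec:Cremona}.

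Several ingredients are classical. Restriction to the fixed locus of a general stabiliser is the method of Luna and Richardson \cite{LR}. The description of the generic orbit as a twisted homogeneous space is used for instance in \cite{CKPR}. The study of inclusions between transitive groups through factorisations is due to Onishchik \cite{Oni}, and the two exceptions in Theorem~\ref{Thm:Main} come from the well-known transitive actions of $\mathrm{G}_2$ and $\Spin_7$ on spheres.

\section{Preliminaries}\label{Sec:Prelim}

\subsection{Mori models and uniruled fibrations}
Varieties are irreducible and quasi-projective. Rational connectedness and uniruledness refer to a smooth projective model. Mori fibre spaces are projective, $\mathbb{Q}$-factorial and terminal. Lie algebras are denoted by the corresponding gothic letters.

A connected algebraic subgroup $G\subseteq\Bir(X)$ is a connected algebraic group with a faithful rational action on $X$. A \emph{model} of $G$ is a variety with a regular action of $G$ and an equivariant birational map to $X$. If $X$ is rationally connected, then $G$ is linear. Rational actions of linear groups have smooth projective models, by Weil's regularisation theorem, equivariant completion and resolution; see \cite{Bri}. The following standard facts, for which we refer to \cite{PV,Pop}, are used without comment.
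\begin{itemize}
\item An equivariant rational map between $G$-varieties is defined on a $G$-stable dense open subset. If it is birational, it is an isomorphism between two such subsets.
\item The rational quotient $X/G$, with function field $\C(X)^G$, has dimension equal to the codimension of a general orbit. If $G$ is connected, $\C(X)^G$ is algebraically closed in $\C(X)$. If $N\subseteq G$ is closed and normal, $G$ acts rationally on $X/N$.
\item The orbits of a connected linear group are unirational. Hence such a group acts trivially on every non-uniruled variety.
\item If $G$ is connected, linear and solvable, $X$ is birational to $X/G\times\p^d$ for some $d$. If $G$ is a torus acting faithfully, $X$ is equivariantly birational to $X/G\times G$.
\end{itemize}

\begin{definition}
Let a connected linear group $G$ act rationally on $X$ and $Y$. A \emph{uniruled fibration} is a dominant $G$-equivariant rational map $X\rto Y$ that contracts a rational curve through a general point of $X$. Its fibres need not be connected.
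\end{definition}

For instance, $X\rto X/N$ is a uniruled fibration if $N$ is a connected closed normal subgroup of $G$ acting non-trivially. The next lemma is essentially \cite[Lemma~2.2.3]{BF}.

\begin{lemma}\label{Lem:MMP}
If $X\rto Y$ is a uniruled fibration, then $G$ has a Mori model whose base dominates $Y$ equivariantly. In particular, if $G$ is vertical, it acts trivially on $Y$.
\end{lemma}
\begin{proof}
We may assume that $X\to Y$ is a morphism of smooth projective $G$-varieties. The components of a general fibre are uniruled, so $K_X$ is not pseudo-effective over $Y$. By \cite[Corollary~1.3.3]{BCHM}, some minimal model program over $Y$ ends with a Mori fibre space. Since $G$ is connected, all the steps are equivariant, by Blanchard's lemma; see \cite{Flo}.
\end{proof}

\subsection{Equivariant maps to homogeneous spaces}
We need two results on a connected semisimple group $G$.

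The first is a theorem of Richardson \cite{Ric}, \cite[Theorem~7.1]{PV}: on a dense open subset of a $G$-variety, the Levi subgroups of the stabilisers are all conjugate. Thus either the general stabilisers are not reductive, or they are all conjugate to one reductive subgroup.

The second is a construction of Borel and Tits \cite{BT}, \cite[\S30.3]{Hum}. Let $F$ be a field containing $\C$, and let $S\subseteq G_F$ be an $F$-subgroup with unipotent radical $U_0\neq1$. Put $U_{i+1}=U_i\cdot R_u(N_G(U_i))$. This sequence is stationary, and the normaliser $P(S)$ of its last term is a proper parabolic $F$-subgroup containing $S$. The construction commutes with field extensions and with conjugation by $G(F)$.

\begin{lemma}\label{Lem:Homogeneous}
Let a connected semisimple group $G$ act non-trivially on a variety $Y$. Then there are a closed subgroup $L\subsetneq G$ and an equivariant rational map $Y\rto G/L$. If the general stabilisers are trivial, one can take for $L$ the normaliser of a maximal torus.
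\end{lemma}
\begin{proof}
Suppose first that the general stabilisers are trivial. The generic fibre of $Y\rto Y/G$ is then a $G$-torsor. By descent, there are equivariant rational maps $Y\rto\g$ whose values at a general point form a basis of $\g$. A suitable $\C$-linear combination of them takes a regular semisimple value at this point, hence on a dense open subset. Sending a regular semisimple element to its centraliser, we obtain an equivariant rational map to the variety $G/N_G(T)$ of maximal tori.

Suppose next that the stabilisers on a $G$-stable dense open subset $U$ are conjugate to a reductive subgroup $H$. If $H$ is normal, we apply the first case to the non-trivial semisimple group $G/H$. Otherwise, put $L=N_G(H)\neq G$. The closed subset
\[\{(y,gL)\in U\times G/L\mid gHg^{-1}\subseteq G_y\}\]
projects bijectively onto $U$, so it defines an equivariant rational map $Y\rto G/L$.

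Suppose finally that the general stabilisers are not reductive. Then neither is the stabiliser $G_\eta$ of the generic point. The parabolic subgroup $P(G_\eta)$ is a $\C(Y)$-point of a flag variety $G/P$ with $P\ne G$, that is, a rational map $\varphi\colon Y\rto G/P$. We have $\varphi(y)=P(G_y)$ for every field-valued point $y$ lying over $\eta$. Taking for $(g,y)$ the generic point of $G\times Y$, we get $\varphi(gy)=P(gG_yg^{-1})=g\varphi(y)$. So $\varphi$ is equivariant.
\end{proof}

\begin{remark}\label{Rem:Induced}
After shrinking $Y$, the map of Lemma~\ref{Lem:Homogeneous} is a smooth morphism, and $Y=G\times^LF$, where $F$ is the fibre over the base point. As $Y$ is irreducible, $L$ permutes the connected components of $F$ transitively. Hence $Y=G\times^MZ$, where $Z$ is one component and its stabiliser $M$ has finite index in $L$.
\end{remark}

\section{The variety associated with an admissible triple}\label{Sec:Triples}

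In this section $(G,M,Z)$ is an admissible triple and $X=G\times^MZ$. We identify $Z$ with the fibre of the projection $q\colon X\to G/M$ over the base point.

\subsection{First properties}
The connected group $M^\circ$ acts trivially on $Z$, so $H^\circ=M^\circ$ and $\Gamma=M/H$ is finite. The general stabilisers on $X$ are conjugate to $H$, so $G$ acts faithfully. The quotient $X/G=Z/\Gamma$ has positive dimension, so there is no dense orbit. The base and the general fibres of $X\to Z/\Gamma$ are rationally connected, hence so is $X$, by \cite[Corollary~1.3]{GHS}.

\begin{lemma}\label{Lem:Properties}
The following hold:
\begin{enumerate}
\item $\Gamma$ is not trivial, and $M$ and $H$ are reductive;
\item $(\g/\h)^H=0$;
\item either $\g$ is simple, or $\g=\s\oplus\s$ with $\s$ simple and $\h$ is the graph of an automorphism of $\s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): The variety $Z/\Gamma$ is uniruled and $Z$ is not. So $\Gamma\neq1$, and $M$ is not connected. If $M$ were not reductive, it would lie in a proper parabolic subgroup $P$. Primitivity would give $M=P$, which is connected. So $M$ is reductive, and so is $H$.

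(2): The normaliser of $H$ contains $M$, and differs from $G$ because $H$ is not normal. By primitivity its Lie algebra is $\h$. In particular $\g^H\subseteq\h$. As $H$ is reductive, $\g^H$ surjects onto $(\g/\h)^H$, which is therefore zero.

(3): Let $A\neq1$ be a connected closed normal subgroup of $G$. It is not contained in $H^\circ=M^\circ$, so $AM=G$ by primitivity. Thus $\mathfrak a+\h=\g$ for every non-zero ideal $\mathfrak a$. Suppose that $\g=\mathfrak a\oplus\mathfrak b$, with $\mathfrak a$ a simple ideal and $\mathfrak b$ a non-zero ideal. Then $\h\cap\mathfrak a$ is normalised by $\h+\mathfrak b=\g$. It is an ideal of $\g$ contained in $\h$, so it is zero. Likewise $\h\cap\mathfrak b=0$. Hence $\h$ is the graph of an isomorphism $\mathfrak a\to\mathfrak b$.
\end{proof}

\subsection{A universal property}

\begin{proposition}\label{Prop:Universal}
Every equivariant rational map $\psi\colon X\rto G/L$ to a homogeneous space factors through $q\colon X\to G/M$.
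\end{proposition}
\begin{proof}
At a point of $G/L$ fixed by $H$, the tangent space is a quotient of the $H$-module $\g/\h$. By Lemma~\ref{Lem:Properties} it has no non-zero invariant vector, so the fixed point is isolated. Thus $(G/L)^H$ is finite. The map $\psi$ is defined on a dense open subset of $Z$ and sends it into $(G/L)^H$. As $Z$ is irreducible, the image is a single point $y$, which is then fixed by $M$. We get $\psi([g,z])=gy$.
\end{proof}

\begin{corollary}\label{Cor:Vertical}
The group $G\subseteq\Bir(X)$ is vertical.
\end{corollary}
\begin{proof}
Let $Y\to S$ be a Mori model such that $G$ acts non-trivially on $S$. Lemma~\ref{Lem:Homogeneous} gives an equivariant map $S\rto G/L$ with $L\neq G$. By Proposition~\ref{Prop:Universal}, the composition $X\rto S\rto G/L$ factors through an equivariant morphism $G/M\to G/L$, which has finite fibres since $M$ is primitive. The general fibres of $Y\to S$ are irreducible, so they are contracted by $q$. They are covered by rational curves, so a general fibre of $q$ is uniruled. This is absurd, as all fibres of $q$ are isomorphic to $Z$.
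\end{proof}

\begin{corollary}\label{Cor:Unique}
Two admissible triples give conjugate groups if and only if they are isomorphic.
\end{corollary}
\begin{proof}
Isomorphic triples clearly give conjugate groups. Conversely, let a birational map $\varphi\colon G_1\times^{M_1}Z_1\rto G_2\times^{M_2}Z_2$ be equivariant for an isomorphism $\alpha\colon G_1\to G_2$. Proposition~\ref{Prop:Universal}, applied in both directions, shows that $\varphi$ induces an equivariant isomorphism $G_1/M_1\to G_2/M_2$. We compose $\varphi$ with an element of $G_2$, and $\alpha$ with the corresponding inner automorphism, so that the base points correspond. Then $\alpha(M_1)=M_2$. As $\varphi$ is an isomorphism between invariant open subsets, it restricts to an equivariant birational map $Z_1\rto Z_2$.
\end{proof}

\section{Vertical groups with no dense orbit}\label{Sec:Vertical}

In this section $X$ is rationally connected and $G\subseteq\Bir(X)$ is a non-trivial connected algebraic subgroup. We replace $X$ by a smooth model of $G$.

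\subsection{The radical}

\begin{lemma}\label{Lem:Normal}
Assume that $G$ is vertical, and let $N\ne1$ be a connected closed normal subgroup. Then $Nx=Gx$ for a general $x\in X$.
\end{lemma}
\begin{proof}
By Lemma~\ref{Lem:MMP}, $G$ acts trivially on $X/N$, so the general orbits of $N$ and $G$ have the same dimension. The $N$-orbits in $Gx$ are translates of one another, so they are all open. As $Gx$ is irreducible, there is only one.
\end{proof}

The next lemma is the classical device of multiplying a unipotent action by invariant functions.

\begin{lemma}\label{Lem:Replica}
Let $N\neq1$ be a closed normal subgroup of $G$ that is a vector group. If $\C(X)^N$ contains finite-dimensional rational $G$-modules of arbitrarily large dimension, then $G$ is not maximal. In particular, a maximal group with no dense orbit is reductive.
\end{lemma}
\begin{proof}
Let $E\subseteq\C(X)^N$ be such a module with $\dim E>\dim G$, and let $U$ be the $G$-stable open subset on which all its elements are regular. These functions are constant on the $N$-orbits, so the formula
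\[\Big(\sum f_i\otimes v_i\Big)\cdot x=\Big(\sum f_i(x)v_i\Big)\cdot x\]
defines an action of $E\otimes N$ on $U$. It extends to an action of $(E\otimes N)\rtimes G$. The image of this group in $\Bir(X)$ contains $G$. Its Lie algebra contains the space of vector fields $E\xi$, for any non-zero $\xi\in\mathfrak n$, so its dimension is larger than $\dim G$.

If $G$ has no dense orbit, there is a non-constant $t\in\C(X)^G$. If moreover $G$ is not reductive, we take for $N$ the centre of its unipotent radical, and for $E$ the span of $1,t,\dots,t^d$.
\end{proof}

\begin{proposition}\label{Prop:Semisimple}
If $G$ is vertical and maximal and has no dense orbit, then $G$ is semisimple.
\end{proposition}
\begin{proof}
By Lemma~\ref{Lem:Replica}, $G$ is reductive. Suppose that its connected centre $C$ is not trivial. Lemma~\ref{Lem:Normal} gives $G=CG_x$ for a general $x$. The derived group of $G$ is then contained in all general stabilisers, so it is trivial, and $G$ is a torus of some dimension $r\ge1$. Thus $X$ is equivariantly birational to $X/G\times\p^r$, and $G\subsetneq\PGL_{r+1}$ is not maximal.
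\end{proof}

\subsection{Construction of the triple}

\begin{proposition}\label{Prop:Structure}
If $G$ is semisimple and vertical and has no dense orbit, then $X$ is equivariantly birational to $G\times^MZ$ for an admissible triple $(G,M,Z)$.
\end{proposition}
\begin{proof}
By Lemma~\ref{Lem:Homogeneous} and Remark~\ref{Rem:Induced}, we may assume that $X=G\times^MZ$, where $M\subsetneq G$ is closed and $Z$ is a smooth $M$-variety. If the general stabilisers are trivial, we choose $M$ so that $M^\circ$ is a maximal torus. We have $\dim Z>0$ because there is no dense orbit. The quotient $Z/M=X/G$ is rationally connected because $X$ is.

We first show that $Z$ is not uniruled. Let $Z\rto R$ be the maximal rationally connected fibration \cite[IV.5]{Kol96}. The subfield $\C(R)\subseteq\C(Z)$ is stable under $M$. The group $M^\circ$ acts trivially on it, since its orbits are unirational. We choose $R$ so that the finite group $M/M^\circ$ acts regularly on it. If $Z$ were uniruled, then
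\[X=G\times^MZ\rto G\times^MR\]
would be a uniruled fibration. The action of $G$ on the target is not trivial, as the target maps onto $G/M$. This contradicts Lemma~\ref{Lem:MMP}.

Consequently, the kernel $H$ of the action of $M$ on $Z$ contains $M^\circ$. The group $\Gamma=M/H$ is finite, and the general stabilisers on $X$ are conjugate to $H$. If $H$ were trivial, our choice of $M$ would put a maximal torus inside $H$, which is absurd. As $G$ acts faithfully, $H$ contains no non-trivial normal subgroup of $G$.

It remains to show that $M$ is primitive. Let $M\subseteq L\subsetneq G$ be closed. The subgroup $L^\circ H$ is normalised by $M$, so we have an equivariant morphism
\[X=(G/H\times Z)/\Gamma\longrightarrow(G/L^\circ H\times Z)/\Gamma.\]
The target maps onto $G/L$, so $G$ acts non-trivially on it. The morphism contracts the images in $X$ of the varieties $(gL^\circ H/H)\times\{z\}$. These cover $X$ and are unirational of dimension $\dim L-\dim M$. By Lemma~\ref{Lem:MMP}, this dimension is zero.
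\end{proof}

\section{Larger groups and the proof of Theorem~\ref{Thm:Main}}\label{Sec:Larger}

We fix an admissible triple $(G,M,Z)$, the variety $X=G\times^MZ$, and a connected algebraic group $G'$ with $G\subseteq G'\subseteq\Bir(X)$. As $X$ is rationally connected, $G'$ is linear. Let $X'$ be a smooth projective model of $G'$. After shrinking $Z$, we may assume that $Z$ is smooth, that $\Gamma$ acts freely on it, and that $X$ is a $G$-stable open subset of $X'$.

\subsection{The orbits of a larger group}
The map $G/H\times Z\to X$ is \'etale. For each $z\in Z$, this gives a decomposition of $H$-modules
\[T_zX'=\g/\h\oplus T_zZ.\]
By Lemma~\ref{Lem:Properties}, $T_zZ$ is the subspace of invariants, and $\g/\h$ is the sum of the other isotypic components.

\begin{proposition}\label{Prop:SameOrbits}
For each $z\in Z$, the differential $\g'\to T_zX'$ of the orbit map vanishes on $(\g')^H$ and has image $\g/\h$. Consequently, $\C(X)^{G'}=\C(X)^G$.
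\end{proposition}
\begin{proof}
As $H$ is reductive, the fixed locus $(X')^H$ is smooth, with tangent space $(T_zX')^H=T_zZ$ at $z$. So $Z$ is dense in a connected component $F$ of $(X')^H$, and $F$ is not uniruled. The identity component of the centraliser of $H$ in $G'$ is a connected linear group that preserves $F$. It must act trivially on $F$. Its Lie algebra is $(\g')^H$, which is therefore sent to zero in $T_zX'$.

The map $\g'\to T_zX'$ is $H$-linear, so by complete reducibility its image lies in $\g/\h$. The image of $\g$ is already $\g/\h$. Hence $\dim G'z=\dim Gz$. As $GZ=X$, the general orbits of $G$ and $G'$ have the same dimension. The fields $\C(X)^{G'}\subseteq\C(X)^G$ then have the same transcendence degree. Both are algebraically closed in $\C(X)$, so they are equal.
\end{proof}

\begin{proposition}\label{Prop:Overgroup}
The group $G'$ is vertical and semisimple, and has no dense orbit.
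\end{proposition}
\begin{proof}
By Proposition~\ref{Prop:SameOrbits}, $G'$ has no dense orbit. A Mori model $Y\to S$ of $G'$ is also a Mori model of $G$. Corollary~\ref{Cor:Vertical} gives $\C(S)\subseteq\C(X)^G=\C(X)^{G'}$, so $G'$ is vertical.

Suppose that $G'$ is not semisimple. It then has a closed normal subgroup $N\neq1$ that is a torus or a vector group. Every $G'$-stable dense open subset of $X'$ meets $Z$. So, by Lemma~\ref{Lem:Normal}, $N$ is transitive on the orbit $O=G'z$ of a general $z\in Z$. Recall that $T_zO=\g/\h\neq0$.

If $N$ is a torus, it is central in $G'$. Then $\mathfrak n\subseteq(\g')^H$ is sent to zero in $T_zO$, a contradiction.

If $N$ is a vector group, then $O=N/N_z$ is an affine space, on which $G'=NG'_z$ acts by affine transformations. The reductive group $G$ fixes a point of $O$. Taking this point as origin, we view $O$ as a $G$-module. The vector $z$ is fixed by $H$, and it is non-zero because $G$ does not fix it. It defines a non-zero element of $(T_zO)^H=(\g/\h)^H$, contradicting Lemma~\ref{Lem:Properties}.
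\end{proof}

By Proposition~\ref{Prop:Structure}, the group $G'$ also comes from an admissible triple. Let $H'$ be the stabiliser in $G'$ of a general point of $Z$. Then Lemma~\ref{Lem:Properties} applies to $(G',H')$. In particular $H'$ is reductive. Proposition~\ref{Prop:SameOrbits} gives
\begin{equation}\label{Eq:Fact}
\g'=\g+\h',\qquad\g\cap\h'=\h,\qquad(\g')^H\subseteq\h'.
\end{equation}

\subsection{Factorisations of Lie algebras}
We use the following theorem of Onishchik \cite{Oni}, in the form given in \cite[Proposition~2.5]{KKPS}.

\begin{theorem}\label{Thm:Onishchik}
Let $\g'$ be a simple Lie algebra, and let $\mathfrak a,\mathfrak b\subsetneq\g'$ be reductive subalgebras with $\g'=\mathfrak a+\mathfrak b$. Up to isomorphism, and up to exchanging $\mathfrak a$ and $\mathfrak b$, the triple $(\g',\mathfrak a,\mathfrak b)$ appears in Table~\ref{Tab:Onishchik}.
\end{theorem}

\begin{table}[ht]
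\[\begin{array}{c|llll}
&\g'&\mathfrak a&\mathfrak b&\mathfrak a\cap\mathfrak b\\ \hline
1&\lsl_{2m},\ m\ge2&\lsp_{2m}&\lsl_{2m-1}\oplus\z&\lsp_{2m-2}\oplus\z\\
2&\lso_{2m},\ m\ge4&\lso_{2m-1}&\lsl_m\oplus\z&\lsl_{m-1}\oplus\z\\
3&\lso_{4m},\ m\ge2&\lso_{4m-1}&\lsp_{2m}\oplus\mathfrak f&\lsp_{2m-2}\oplus\mathfrak f\\
4&\lso_7&\g_2&\lso_5\oplus\z&\lsl_2\oplus\z\\
5&\lso_7&\g_2&\lso_6&\lsl_3\\
6&\lso_8&\lso_7&\lspin_7&\g_2\\
7&\lso_{16}&\lso_{15}&\lspin_9&\lspin_7
\end{array}\]
\caption{Reductive factorisations of simple Lie algebras. Here $\z\in\{0,\C\}$ and $\mathfrak f\in\{0,\C,\lsl_2\}$, and $\lspin_7$, $\lspin_9$ are embedded by their spin representations.}\label{Tab:Onishchik}
\end{table}

\begin{proposition}\label{Prop:Maximal}
The group $G$ fails to be maximal in $\Bir(X)$ if and only if $(G,H)$ is $(\mathrm{G}_2,\SL_3)$ or $(\Spin_7,\mathrm{G}_2)$.
\end{proposition}
\begin{proof}
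We assume that $G'\neq G$, and apply Lemma~\ref{Lem:Properties}(3) to both groups.

$(i)$ Suppose that $\g'=\s'\oplus\s'$, with $\h'$ the graph of an automorphism of $\s'$. Then $\dim\g/\h=\dim\s'$ by \eqref{Eq:Fact}. If $\g=\s\oplus\s$, this gives $\dim\s=\dim\s'$ and $G=G'$. So $\g$ is simple, and one of the two projections embeds it into $\s'$. Comparing dimensions, we find that $\h=0$ and $\g\simeq\s'$. Hence $\g$ is either a factor of $\g'$ or the graph of an automorphism of $\s'$.

In the first case, the other factor lies in $(\g')^H$ but not in $\h'$, contradicting \eqref{Eq:Fact}. In the second case, $\h=\g\cap\h'$ is isomorphic to the fixed subalgebra of an automorphism of $\s'$. This subalgebra is not zero, since a connected linear group having an automorphism with finitely many fixed points is solvable \cite[Corollary~10.12]{Ste}. This contradicts $\h=0$.

$(ii)$ So $\g'$ is simple, and $\g'=\g+\h'$ appears in Table~\ref{Tab:Onishchik}. No algebra in the columns $\mathfrak a$ and $\mathfrak b$ has the form $\s\oplus\s$, so $\g$ is simple. Using $\lso_5\simeq\lsp_4$ and $\lso_6\simeq\lsl_4$, we see that the pair $(\g,\h)$ is $(\g_2,\lsl_3)$, or $(\lso_7,\g_2)$, or one of the pairs of Table~\ref{Tab:Excluded}. In that table, $V$ is the natural representation of $\g$, of dimension $7$ for $\g_2$.

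\begin{table}[ht]
\[\begin{array}{l|llll}
\text{lines}&\g&\h&\text{simple summands of }V|_{\h}&\mathfrak l\\ \hline
1,3,4&\lsp_{2m}&\lsp_{2m-2}\oplus\z&2m-2,\ 1,\ 1&\lsp_{2m-2}\oplus\lsp_2\\
1&\lsl_{2m-1}&\lsp_{2m-2}&2m-2,\ 1&\lgl_{2m-2}\\
2,5&\lsl_m&\lsl_{m-1}&m-1,\ 1&\lgl_{m-1}\\
2&\lso_{2m-1}&\lsl_{m-1}\oplus\z&m-1,\ m-1,\ 1&\lso_{2m-2}\\
3&\lso_{4m-1}&\lsp_{2m-2}\oplus\z&2m-2,\ 2m-2,\ 1,\ 1,\ 1&\lso_{4m-4}\oplus\lso_3\\
3&\lso_{4m-1}&\lsp_{2m-2}\oplus\lsl_2&4m-4,\ 3&\lso_{4m-4}\oplus\lso_3\\
4&\g_2&\lsl_2\oplus\z&2,\ 2,\ 1,\ 1,\ 1&\lsl_2\oplus\lsl_2\\
7&\lso_9&\lspin_7&8,\ 1&\lso_8\\
7&\lso_{15}&\lspin_7&8,\ 7&\lso_8\oplus\lso_7
\end{array}\]
\caption{The pairs to be excluded, the lines of Table~\ref{Tab:Onishchik} they come from, and the dimensions of the simple $\h$-summands of $V$.}\label{Tab:Excluded}
\end{table}

For a pair in Table~\ref{Tab:Excluded}, let $V_0\subseteq V$ be the sum of the simple $\h$-submodules of least dimension. Then $0\neq V_0\neq V$. The group $G$ acts on $\p(V)$, and the stabiliser $L$ of $\p(V_0)$ is a proper subgroup because $V$ is a simple $\g$-module. It contains $M$, because $M$ normalises $\h$. The Lie algebra of $L$ contains the subalgebra $\mathfrak l$ of the last column, whose dimension is larger than $\dim\h$. This contradicts the primitivity of $M$.

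$(iii)$ Two pairs remain, and we use that $H^\circ\subseteq H\subsetneq M\subseteq N_G(H^\circ)$. If $(\g,\h)=(\g_2,\lsl_3)$, then $G=\mathrm{G}_2$. As $\SL_3$ has index $2$ in its normaliser, $H=\SL_3$ and $M$ is this normaliser. If $(\g,\h)=(\lso_7,\g_2)$, then $G=\Spin_7$, because $\mathrm{G}_2$ is its own normaliser in $\SO_7$. It follows that $H=\mathrm{G}_2$, and that $M$ is the product of $H$ with the centre.

Conversely, in these two cases $G/H$ is the affine quadric $\{\sum x_i^2=1\}$ in the orthogonal representation $\C^7$ or $\C^8$. The group $\Gamma=N_G(H)/H$ has order $2$ and acts by $x\mapsto-x$. Hence $\SO_7$, respectively $\SO_8$, acts on $(G/H\times Z)/\Gamma$ and strictly contains $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
If $G$ is vertical and maximal, it is semisimple by Proposition~\ref{Prop:Semisimple}. It then comes from an admissible triple by Proposition~\ref{Prop:Structure}, and Proposition~\ref{Prop:Maximal} excludes the two exceptional pairs. The converse is given by Corollary~\ref{Cor:Vertical} and Proposition~\ref{Prop:Maximal}. The rational connectedness of $G\times^MZ$ was shown at the start of Section~\ref{Sec:Triples}, and the last assertion is Corollary~\ref{Cor:Unique}.
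\end{proof}

\section{Mori fibre spaces with a base of small dimension}\label{Sec:SmallBase}

\subsection{Groups that are not vertical}

\begin{proof}[Proof of Proposition~\ref{Prop:LargeBase}]
By Theorem~\ref{Thm:Main}, we may assume that $G$ is not vertical. Let $b\ge1$ be the largest dimension of the base of a Mori model. Lemma~\ref{Lem:MMP} gives
\[n-\dim N\le\dim X/N\le b\]
for every connected closed normal subgroup $N\ne1$. So it suffices to find such an $N$ with $\dim N\le b^2+2b$.

The group $G$ is reductive by Lemma~\ref{Lem:Replica}. If it is not semisimple, we take a central $\Gm$. Otherwise, some simple factor $N$ acts non-trivially on the base of a Mori model, hence on a smooth projective variety of dimension at most $b$. A closed orbit in this variety is either a flag variety of positive dimension or a fixed point. At a fixed point the tangent representation is non-trivial, so its projectivisation contains a flag variety of positive dimension. In both cases $\delta\le b$, where $\delta$ is the least positive dimension of a flag variety of $N$.

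For the types $\mathrm{A}_r$, $\mathrm{B}_r$, $\mathrm{C}_r$ and $\mathrm{D}_r$ (with $r\ge4$ in the last case), $\delta$ is $r$, $2r-1$, $2r-1$ and $2r-2$. For $\mathrm{G}_2$, $\mathrm{F}_4$, $\mathrm{E}_6$, $\mathrm{E}_7$ and $\mathrm{E}_8$ it is $5$, $15$, $16$, $27$ and $57$. In each case $\dim N\le\delta^2+2\delta$.
\end{proof}

\subsection{Projective bundles over $\p^1$}
Let $n\ge3$ and $a\ge0$. We denote by $E_a$ the total space of $\OO_{\p^1}(a)^{\oplus(n-1)}$. Let $J_a$ be the group of automorphisms of $E_a$ that permute the fibres and are affine on each of them. It is a connected algebraic group, an extension of $\PGL_2$ by $H^0(\p^1,\OO(a))^{\oplus(n-1)}\rtimes\GL_{n-1}$. It acts transitively on $E_a$, and the action extends to $P_a$.

\begin{lemma}\label{Lem:Scroll}
The group $J_a$ is maximal in $\Bir(E_a)$ if and only if $a\ge2$. In this case $J_a=\Autz(P_a)$, and $J_a$ has no Mori model over a base of dimension at least $2$.
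\end{lemma}
\begin{proof}
We have $J_0\subsetneq\PGL_2\times\PGL_n$. As $P_1$ is the blow-up of $\p^n$ along a linear subspace of codimension $2$, we also have $J_1\subsetneq\PGL_{n+1}$.

Let $a\ge2$. The Lie algebra of a connected algebraic subgroup containing $J_a$ is a finite-dimensional $J_a$-stable space of rational vector fields on $E_a$. The union of their poles is a $J_a$-stable proper closed subset, so it is empty. Hence maximality follows if every regular vector field on $E_a$ belongs to the Lie algebra of $J_a$.

We use the charts $(t,y)$ and $(u,w)=(t^{-1},t^{-a}y)$, where $y\in\C^{n-1}$. It suffices to consider a vector field $\xi$ that is homogeneous for the homotheties of the fibres. Then $\xi=P\,\partial_t+\sum Q_i\,\partial_{y_i}$, where $P,Q_i\in\C[t,y]$ are homogeneous in $y$ of degrees $j$ and $j+1$ respectively, for some $j\ge-1$. In the second chart,
\[\xi=-u^{2-aj}P(u^{-1},w)\,\partial_u+\sum_i\Big(u^{-aj}Q_i(u^{-1},w)-a\,u^{1-aj}w_iP(u^{-1},w)\Big)\partial_{w_i}.\]
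Suppose that $j\ge1$. The first coefficient is regular only if $P=0$, or if $aj=2$ and $P$ does not depend on $t$. In the coefficient of $\partial_{w_i}$, the first term then involves only powers $u^e$ with $e\le-2$, and the second only $u^{-1}$. Both terms must vanish, so $\xi=0$. The regular fields with $j\in\{-1,0\}$ descend to $\p^1$ and are affine on the fibres, so they belong to the Lie algebra of $J_a$. Thus $J_a$ is maximal, and in particular equal to $\Autz(P_a)$.

Suppose that some Mori model has a base of dimension at least $2$. The induced map is defined on all of $E_a$, and the tangent space to its fibre at $(t,y)=(0,0)$ is a subspace $D$ with $1\le\dim D\le n-2$. It is invariant under the stabiliser of this point. The stabiliser contains $\GL_{n-1}$, which forces $D=\C\,\partial_t$. It also contains the map $y_1\mapsto y_1+t$, which does not preserve this line. This is a contradiction.
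\end{proof}

\subsection{The proof of Theorem~\ref{Thm:P1}}

\begin{proof}[Proof of Theorem~\ref{Thm:P1}]
The groups in (1) have the required properties by Lemma~\ref{Lem:Scroll}. The groups in (2) are maximal and vertical by Theorem~\ref{Thm:Main}. So the base of each of their Mori models is dominated by the curve $X/G$. Lemma~\ref{Lem:MMP}, applied to $X\rto X/G$, gives a model over $\p^1$.

Conversely, let $G$ be as in the statement. By Lemma~\ref{Lem:MMP},
\begin{equation}\label{Eq:NoFib}
\text{every uniruled fibration }X\rto Y\text{ satisfies }\dim Y\le1.
\end{equation}

$(i)$ Suppose that $G$ has no dense orbit. Then $X/G$ is a curve. Assume that $G$ acts non-trivially on the base $S$ of a Mori model. Then $S$ is a curve, dominated by the general orbits of $G$, so $X\rto S\times X/G$ is dominant. If $x\in X$ is general, with image $s\in S$, this map contracts the orbit $(G_s)^\circ x$, which has dimension $n-2\ge1$. This contradicts \eqref{Eq:NoFib}. So $G$ is vertical, and Theorem~\ref{Thm:Main} gives case (2).

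$(ii)$ Suppose that $G$ has a dense orbit. We may assume that $X=G/H$ for a closed subgroup $H$. We have a non-constant equivariant morphism $\pi\colon X\to\p^1$. By \eqref{Eq:NoFib}, a closed subgroup that contains $H$ and has larger dimension has codimension at most $1$ in $G$.

We first show that $G$ is not semisimple. Otherwise, one simple factor $A$ is isogenous to $\PGL_2$ and acts transitively on $\p^1$, and the other factors act trivially. Let $B\subseteq A$ be the stabiliser of the point $\pi(H)$, and let $U$ be its unipotent radical. Then $H$ normalises $U$, $B$ and $A$. In the chain
\[H\subseteq HU\subseteq HB\subseteq HA,\]
each step raises the dimension by at most one, and $\dim HA>\dim H$. So one of these subgroups has codimension $n-1\ge2$, a contradiction.

Let $N$ be minimal among the non-trivial connected closed commutative normal subgroups of $G$. It is either $\Gm$, or a vector group that is a simple $G$-module. By \eqref{Eq:NoFib} we have $\dim N\ge n-1\ge2$, so $N$ is a vector group. The kernel of its action on $\p^1$ is a submodule of codimension at most $1$, hence equal to $N$. So $\pi$ factors through $C=G/HN$, which is a curve by \eqref{Eq:NoFib}. If $C$ were affine, $\OO(C)$ would contain finite-dimensional $G$-modules of arbitrarily large dimension, contradicting Lemma~\ref{Lem:Replica}. Hence $C\simeq\p^1$.

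The fibres of $X\to C$ are the $N$-orbits. So $X$ is a torsor under the $G$-linearised vector bundle $\mathcal V=G\times^{HN}(N/N\cap H)$, and $G$ acts by maps that are affine on the fibres. Being a quotient of the trivial bundle with fibre $N$, the bundle $\mathcal V$ has the form $\bigoplus\OO(a_i)$ with all $a_i\ge0$. Thus $H^1(C,\mathcal V)=0$, and $X$ is isomorphic to the total space of $\mathcal V$. The sum $\mathcal V'$ of the summands of largest degree $a$ is $G$-stable, and $X\to X/\mathcal V'$ is a uniruled fibration. By \eqref{Eq:NoFib} we get $\mathcal V'=\mathcal V$. Therefore $X=E_a$ and $G\subseteq J_a$. As $G$ is maximal, $G=J_a$, and Lemma~\ref{Lem:Scroll} gives case (1).
\end{proof}

\section{Maximal subgroups of the Cremona groups}\label{Sec:Cremona}

\subsection{Rationality}
Recall that the \emph{complexity} of $G/H$ is the codimension of a general orbit of a Borel subgroup of $G$. It is zero for symmetric spaces.

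\begin{lemma}\label{Lem:Rational}
Let $(G,M,Z)$ be admissible, and let $c$ be the complexity of $G/H$. The variety $X=G\times^MZ$ is rational if $c=0$ and $Z/\Gamma$ is rational, or if $c+\dim Z\le2$.
\end{lemma}
\begin{proof}
Let $B\subseteq G$ be a Borel subgroup. Then $X$ is birational to $X/B\times\p^d$, and $\dim X/B=c+\dim Z$. If $c=0$, then $X/B$ is birational to $X/G=Z/\Gamma$. If $c+\dim Z\le2$, then $X/B$ is a rationally connected curve or surface, so it is rational.
\end{proof}

\begin{remark}\label{Rem:Dim4}
Let us spell out Theorem~\ref{Thm:P1}(2) for $n=4$. The algebra $\h$ acts faithfully on $\g/\h\simeq\C^3$ and preserves a non-degenerate quadratic form, so $\dim G\le6$. If $\g=\lsl_2\oplus\lsl_2$, we get $(G,H)=(\SO_4,\SO_3)$, as in \cite{FZ}. If $\g=\lsl_2$, the primitive finite subgroups are the tetrahedral, octahedral and icosahedral ones. In $\SL_2$ their non-trivial normal subgroups contain the centre. So $G=\PGL_2$, and $(H,M)$ is one of
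\[(\mathfrak A_4,\mathfrak S_4),\qquad((\mathbb Z/2)^2,\mathfrak A_4),\qquad((\mathbb Z/2)^2,\mathfrak S_4).\]
Here $c=1$, so $X$ is rational. Thus each Galois cover of $\p^1$ of positive genus, with group $\mathbb Z/2$, $\mathbb Z/3$ or $\mathfrak S_3$, gives a maximal subgroup $\PGL_2\subseteq\Bir(\p^4)$. The general orbits $\PGL_2/\mathfrak A_4$ and $\PGL_2/(\mathbb Z/2)^2$ are the open orbits of the two Fano threefolds that remain in \cite[Theorem~D]{BF}.
\end{remark}

\subsection{The proof of Corollary~\ref{Cor:Cremona}}

\begin{proof}[Proof of Corollary~\ref{Cor:Cremona}]
(1): Let $G\subseteq\GL(V)$ be the group in the statement, and let $d=\deg f$. The group $G$ is semisimple and acts faithfully and transitively on $\{f=1\}$. This hypersurface is one of the symmetric spaces
\[\SO_m/\SO_{m-1},\quad(\SL_m\times\SL_m)/\SL_m,\quad\SL_m/\SO_m,\quad\SL_{2m}/\Sp_{2m},\quad\mathrm{E}_6/\mathrm{F}_4.\]
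Choose $x_0$ with $f(x_0)=1$. Let $H$ be the stabiliser of $x_0$, and let $M$ be the stabiliser of the line $\C x_0$. The action on this line identifies $M/H$ with the group $\mu_d$ of $d$-th roots of unity. In each case $M$ acts irreducibly on $\g/\h$, so $M$ is primitive.

Let $\mu_d$ act on $Z=\{s^d=r(t)\}$ by multiplication on $s$. The quotient is $\A^k$, so $(G,M,Z)$ is admissible, and it is not one of the two exceptions. The map $[g,(s,t)]\mapsto(s\,gx_0,t)$ is an equivariant birational map from $G\times^MZ$ to $X$. The result follows from Lemma~\ref{Lem:Rational} and Theorem~\ref{Thm:Main}.

(2): Let $X$ be the variety of pairs $(x,t)$, where $t$ lies in the open subset of $\A^k$ on which $\chi$ is defined and has simple roots, and $x$ is a matrix with characteristic polynomial $\chi_t$. The stabiliser in $\GL_m$ of the first basis vector $e_1$ is a rational variety of dimension $m^2-m$. It acts simply transitively on the matrices that have characteristic polynomial $\chi_t$ and admit $e_1$ as a cyclic vector. The companion matrix is one of them. So $X$ is rational of dimension $m^2-m+k$.

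Let $\lambda_1,\dots,\lambda_m$ be the roots of $\chi$, and let $\Gamma\subseteq\mathfrak S_m$ be the Galois group. It is a primitive permutation group, as there is no intermediate field. Let $Z$ be a $\Gamma$-variety with function field $K(\lambda_1,\dots,\lambda_m)$. Let $H$ be the diagonal torus of $G=\PGL_m$, and let $M$ be the preimage of $\Gamma$ under $N_G(H)\to\mathfrak S_m$. Then
\[[g,z]\longmapsto\big(g\operatorname{diag}(\lambda_1(z),\dots,\lambda_m(z))\,g^{-1},\,t(z)\big)\]
is an equivariant birational map $G\times^MZ\rto X$.

Let us check that $M$ is primitive. The Lie algebra of a closed subgroup containing $M$ is spanned by $\h$ and the elementary matrices $e_{ij}$ with $i\preceq j$, for a $\Gamma$-invariant reflexive and transitive relation $\preceq$. The sets $I_i=\{j\mid i\preceq j\}$ all have the same size, since $\Gamma$ is transitive. If $i\preceq j$, then $I_j\subseteq I_i$, so $I_j=I_i$ and $j\preceq i$. Thus $\preceq$ is an equivalence relation. As $\Gamma$ is primitive, the Lie algebra is $\h$ or $\g$. So $(G,M,Z)$ is admissible, and $G$ is maximal by Theorem~\ref{Thm:Main}.

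Finally, an automorphism of $\PGL_m$ preserving $H$ induces an inner automorphism of $\mathfrak S_m$. So an isomorphism of triples sends the stabiliser of an index in $\Gamma$ to the stabiliser of an index in $\Gamma'$. Passing to the fixed fields, we get an isomorphism $L\to L'$ that maps $K$ onto $K$. Conversely, such an isomorphism extends to the Galois closures and, after renumbering the roots, gives an isomorphism of triples. We conclude by Theorem~\ref{Thm:Main}.
\end{proof}

\end{document}
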